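# Strong edge-coloring of graphs of Ore-degree nine with 27 colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every loopless multigraph of Ore-degree at most 9 has strong chromatic index at most 27. This improves the bound 28 of Hu, Kong and Xue. The same proof lowers the best known bounds for maximum degree 5 and 6 from 37 and 57 to 36 and 55.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Two distinct edges *conflict*, or *see* each other, if they share an end or are joined by an edge. The *strong chromatic index* $\chi'_s(G)$ is the chromatic number of the resulting *conflict graph*. The *Ore-degree* of $G$ is $\max_{xy\in E(G)}(d(x)+d(y))$.

**Previous results.** The best known bounds for Ore-degree 7 and 8 are 15 [2] and 21 [1]. For Ore-degree 9, Chen, Huang, Yu and Zhou [2] conjectured 24, and Hu, Kong and Xue [4] proved 28. Zang [9] proved 37 for maximum degree 5, and $2\Delta^2-3\Delta+2$ for maximum degree $\Delta$ and girth at least 5. Wang [7] proved 57 for maximum degree 6.

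**New results.**

**Theorem 1.** *Every loopless multigraph of Ore-degree at most 9 satisfies $\chi'_s\le27$.*

This is the first case of a more general statement. Put $k(\theta)=\binom{\theta-1}{2}$ for even $\theta$, and $k(\theta)=\binom{\theta-1}{2}-1$ for odd $\theta$.

**Theorem 2.** *Let $\theta\ge9$, and let $G$ be a loopless multigraph of Ore-degree at most $\theta$. If $\theta\in\{9,10,12\}$, or if $G$ is triangle-free, then $\chi'_s(G)\le k(\theta)$. In particular, $\Delta(G)\le5$ implies $\chi'_s(G)\le36$, and $\Delta(G)\le6$ implies $\chi'_s(G)\le55$.*

**Theorem 3.** *Let $G$ be a simple graph of girth at least 6 and maximum degree $\Delta\ge2$. Then $\chi'_s(G)\le3\lceil\Delta(3\Delta-2)/6\rceil$. If $G$ has Ore-degree at most 9, then $\chi'_s(G)\le26$.*

The conjectured value 24 remains open. For sufficiently large $\theta$, Wang's bound $0.33332\,\theta^2$ [8] is stronger than ours.

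**Method.** We exclude short cycles by list-coloring arguments. These build on the appendix of [4], in particular its use of Hall's theorem with prioritized pairs.

For graphs without short cycles, we partition the conflict graph in the manner of Lovász [5] and Mozhan [6], as in the work of Cranston and Rabern [3]. The main new step is a double count over the reachable positions of a single uncolored edge. The only results used without proof are the theorems of Brooks and Hall.

## 2. Graphs without short cycles

In this section $G$ is simple. A *clique* is a set of pairwise conflicting edges. A *star* is a set of edges with a common end. The *double star* of an edge $xz$ is the set of all edges meeting $x$ or $z$.

**Lemma 4.** *Let $G$ have no 4-cycle. Let $Q$ be a clique that is not a matching and has no edge in a triangle. Let $x$ be a vertex meeting the most edges of $Q$. Call an edge of $Q$ not at $x$ near if it has an end in $N(x)$, called its base, and far otherwise.*

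*(a) Near edges $zz',ww'$ with distinct nonadjacent bases $z,w$ are disjoint, and $z'w'\in E(G)$. If $z$ is the base of two near edges, then every other base is adjacent to $z$.*

*(b) If there is a far edge, then $Q$ has exactly two edges $xa_1,xa_2$ at $x$, and every far edge $b_1b_2$ lies on a 5-cycle $xa_1b_1b_2a_2$. Any two far edges are disjoint, and are joined by an edge forming a triangle with $a_1$ or $a_2$.*

*Proof.* No two vertices have two common neighbors.

(a) A conflict other than through $z'w'$ would give $z,w$ a second common neighbor. If $zz''$ were also near, then $z',z''$ would have the common neighbors $z,w'$.

(b) For each $xa\in Q$, a far edge has an end adjacent to $a$, and each end is adjacent to at most one such $a$. This gives the first assertion. Let $b_1b_2,b_1'b_2'$ be distinct far edges with $b_i,b_i'\in N(a_i)$. The only neighbor of $b_1$ in $N(a_2)$ is $b_2$, and symmetrically. So the edges are disjoint and are joined by some $b_ib_i'$. ∎

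Call a clique *pentagonal* if it consists of a star at a vertex $x$ and two disjoint edges that avoid $x$ and meet $N(x)$.

**Lemma 5.** *Let $Q$ be a clique. Suppose that $G$ has girth at least 6 and $|Q|\ge4$, or girth at least 5 and $|Q|\ge6$. Then $Q$ lies in a double star, or $G$ has girth 5 and $Q$ is pentagonal.*

*Proof.* Suppose first that $Q$ is a matching, and choose a joining edge for each pair of its edges. At girth at least 6, any two joining edges at a member of $Q$ must leave from different ends, so $|Q|\le3$. At girth at least 5, six members of $Q$ would span a subgraph with 12 vertices and at least 21 edges. Its squared degrees sum to at least $42^2/12=147$. This sum counts directed paths of length one or two, so it is at most $12\cdot11=132$, a contradiction.

So Lemma 4 applies. Either all near edges have one base, or their bases are distinct and their other ends are pairwise adjacent. In the second case there are exactly two near edges, and they lie on a 5-cycle. This proves the lemma if there is no far edge. Otherwise the girth is 5, and $Q$ has two edges at $x$, one far edge and at most two near edges, contrary to $|Q|\ge6$. ∎

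At girth at least 5, two distinct double stars intersect in a star or not at all. Hence a nonempty edge set that is not a star lies in at most one double star.

**Proposition 6.** *Let $G$ have Ore-degree at most $\theta$. Suppose that $r=3$ and $G$ has girth at least 6, or that $r=5$ and $G$ has girth at least 5. Let $H$ be an induced subgraph of the conflict graph with maximum degree at most $D$, such that each vertex of $G$ meets at most $\Delta$ members of $V(H)$. Let $r_1,\dots,r_p\ge r$ be integers with sum $K$, and put $t=K+p-D$. If*
$$rt\ge\theta-1\qquad\text{and}\qquad \tfrac{r+1}{2}\,t\ge\Delta,$$
*then $\chi(H)\le K$.*

*Proof.* Suppose not, and take $H$ vertex-minimal. A *state* consists of an element $e\in V(H)$, the *hole*, and a partition $V_1,\dots,V_p$ of $V(H)-e$ with $\chi(H[V_i])\le r_i$ for all $i$. States exist by minimality. A *club* is the vertex set of a component of some $H[V_i]$.

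The *level* of an edge set of $G$ is 2 if it is a star, 1 if it is not a star but lies in a double star, and 0 otherwise. A state is *optimal* if it minimizes $\sum_i|E(H[V_i])|$ and, subject to this, the sum of the levels of its clubs.

*Tight clubs.* Consider an optimal state. No $H[V_i+e]$ is $r_i$-colorable, so $e$ has at least $r_i$ neighbors in each $V_i$. Equality holds for at least $K+p-D=t$ indices. Fix such an $i$, and let $Q$ be the component of $e$ in $H[V_i+e]$.

Suppose that $Q$ has a vertex of degree greater than $r_i$, and let $f$ be one closest to $e$. Take an $r_i$-coloring of $H[V_i]$ and uncolor a shortest $e$–$f$ path. Recolor the path greedily from $e$, stopping before $f$. This is possible because each recolored vertex has degree at most $r_i$ and an uncolored neighbor. We obtain a state with hole $f$ and fewer edges inside parts, a contradiction.

By Brooks' theorem, $Q$ is therefore a clique of size $r_i+1$. We call the club $C=Q-e$ *tight*. For $f\in C$, exchanging $e$ and $f$ replaces $C$ by $Q-f$ and changes no other club. Thus
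$$\operatorname{level}(Q-f)\ge\operatorname{level}(C)\qquad(f\in C).\tag{1}$$
If equality holds, the new state is optimal and we call the exchange *legal*.

*The count.* Fix an optimal state and consider all states reachable from it by legal exchanges. Follow each club through the exchanges; its size and level are constant. Let $R$ be the set of holes of these states. The number $\rho(C)$ of members of a club $C$ that lie in $R$ is also constant, and
$$|R|=1+\sum_C\rho(C).$$
Let $M(C)$ be the set of holes of the reachable states in which $C$ is tight. Every such state has at least $t$ tight clubs, so $\sum_C|M(C)|\ge t|R|$. We get a contradiction by showing that $|M(C)|\le t\rho(C)$ for every club $C$ that is ever tight. Below, $Q=C+e$ refers to any reachable state in which $C$ is tight.

*Level 2.* Let $x$ be the center of $C$. By (1), every $Q-f$ is a star, so $Q$ is a star at $x$. All exchanges are legal and preserve $x$. Hence $\rho(C)\ge r$ and $|M(C)|\le\Delta\le rt$.

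*Level 0.* By Lemma 5, $r=5$ and $Q$ is pentagonal, with at least four edges at a vertex $x$. Deleting one of these leaves a set of level 0. Deleting either other edge leaves a set of positive level. So $e$ is at $x$, and the legal exchanges are exactly those with edges at $x$. They preserve $x$, which is the only vertex meeting at least three edges of $C$. Hence $\rho(C)\ge3$ and $|M(C)|\le\Delta\le3t$.

*Level 1.* By (1), $Q$ is not pentagonal. So $Q$ lies in the unique double star containing $C$, and legal exchanges preserve this double star. Thus $|M(C)|\le\theta-1\le rt$, which suffices if $C\subseteq R$.

Otherwise some $f\notin R$ stays in $C$ forever. Whenever $C$ is tight, $Q-f$ is then a star. Its center is determined by $C-f$ and is preserved by legal exchanges, so $|M(C)|\le\Delta$. No other $Q-f'$ is a star, since then $Q$ would be a star. Hence all other exchanges are legal, and $\rho(C)\ge r-1\ge(r+1)/2$. ∎

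**Proof of Theorem 3.** For the first bound take $\theta=2\Delta$, $D=2\Delta(\Delta-1)$, $p=\lceil\Delta(3\Delta-2)/6\rceil$ and all $r_i=3$. Then $t=4p-D\ge2\Delta/3$, and Proposition 6 applies.

If the Ore-degree is at most 9, an edge $xy$ sees at most
$$d(x)(9-d(x))+(d(y)-1)(8-d(y))-1$$
edges. This is at most 31, and at most 25 if $d(x)\ge7$. So edges at vertices of degree at least 7 can be colored last. Apply Proposition 6 to the other edges with $\Delta=6$, $D=31$ and $(r_i)=(3,3,3,3,3,3,4,4)$. Here $K=26$ and $t=3$. ∎

## 3. A minimal counterexample

Fix $\theta\ge9$ and put $k=k(\theta)$. Let $G$ be a counterexample to Theorem 2 with $|V(G)|+|E(G)|$ minimum. It is connected. Put
$$h=\lceil\theta/2\rceil,\qquad g=\lfloor(\theta-2)^2/4\rfloor,\qquad\kappa=k-g.$$
Then $\kappa$ equals $\lfloor(\theta-1)^2/4\rfloor$ for even $\theta$, and is one less for odd $\theta$. For $\theta=9,10,11,12$ it is $15,20,24,30$.

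As in [4], $G$ is simple. An edge $xy$ with a parallel edge sees at most
$$1+(d(x)-2)(\theta-d(x))+(d(y)-2)(\theta-d(y))\le1+2g<k$$
edges, and deleting it changes no other conflict.

Call $x$ *heavy* if $2d(x)=\theta+1$. Heavy vertices are pairwise nonadjacent and exist only for odd $\theta$. Let $\eta(x)=1$ if $x$ is heavy, and $\eta(x)=0$ otherwise. Put $s(x)=\sum_{z\in N(x)}d(z)$. Then $s(x)\le\lfloor\theta^2/4\rfloor=\kappa+h$, and for each $z\in N(x)$,
$$s(x)\le d(z)+(d(x)-1)(\theta-d(x))\le d(z)+\kappa+\eta(x).\tag{2}$$
The first inequality is strict if another neighbor of $x$ has degree less than $\theta-d(x)$.

For an edge $e=xy$, list the edges at each $z\in N(x)$. Then list the edges other than $zy$ at each $z\in N(y)-x$. This list contains $e$ and every edge it sees. Its length is at most
$$s(x)+(d(y)-1)(\theta-1-d(y))\le s(x)+g.\tag{3}$$
If $e$ lies in a triangle $xyz$, every edge at $z$ is listed at least twice. Taking $x$ not heavy, (2) and (3) show that $e$ sees fewer than $k$ edges. So edges in triangles can always be colored last.

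Let $F$ be the set of edges in no triangle, and let $H$ be the conflict graph restricted to $F$. Then $\chi(H)>k$. For $e\in F$, let $N[e]$ be its closed neighborhood in $H$, and put
$$\nu(e)=|N[e]|-k.$$
Thus $e$ can be colored greedily while at least $\nu(e)$ of its neighbors in $H$ are uncolored.

Let $c(e)$ be the number of 4-cycles through $e$, and let $\tau(e)$ be the number of edges outside $F$ that $e$ sees. The edge opposite $e$ in a 4-cycle is listed twice. So for every end $x$ of $e\in F$ and every $z\in N(x)$,
$$\nu(e)\le s(x)-\kappa-c(e)-\tau(e)\le d(z)+\eta(x)-c(e)-\tau(e).\tag{4}$$
If $x$ lies in a triangle, the edge opposite $x$ is also listed twice and $\tau(e)\ge3$. Then
$$\nu(e)\le s(x)-\kappa-1-c(e)-\tau(e)\le h-4-c(e).\tag{5}$$

To *uncolor* a nonempty vertex set $U$, take a strong $k$-edge-coloring of $G-U$ and keep its colors on $F$. This is a proper partial coloring of $H$, because $G-U$ is induced. Let $J$ be the set of edges of $F$ meeting $U$, and let $L(e)$ be the set of colors available for $e\in J$. Then $H[J]$ is not colorable from these lists, and
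$$|L(e)|\ge|N[e]\cap J|-\nu(e).\tag{6}$$
Taking $U=\{x\}$ and coloring in reverse order gives:

**(G)** *The edges of $F$ at a vertex $x$ cannot be ordered $e_1,e_2,\dots$ with $\nu(e_i)\le i-1$ for all $i$.*

A *pendant* of a chordless cycle is an edge of $F$ with exactly one end on the cycle. Its other end is its *outer end*.

**Lemma 7.** *$G$ has minimum degree at least 4.*

*Proof.* Let $d(x)\le3$. By (4) and (G), $s(x)>\kappa$. Since $s(x)\le d(x)(\theta-d(x))$, this forces $d(x)=3$ and $\theta\le10$. If $\theta=10$, all neighbors of $x$ have degree 7, and (3) gives $\nu\le33-36$ at $x$, contrary to (G).

If $\theta=9$, then (3) gives $\nu(xy)\le s(x)-15$, and $\nu(xy)\le s(x)-17$ when $d(y)=6$. So (G) excludes $s(x)\in\{16,17\}$. Thus every 3-vertex has only neighbors of degree 6. By connectivity, every edge joins a 3-vertex to a 6-vertex. The conflict graph is then connected, has maximum degree at most 27, and has order divisible by 3. Brooks' theorem colors it with 27 colors. ∎

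**Lemma 8.** *If $G$ has a triangle, then $\theta\in\{10,12\}$. Triangles are vertex-disjoint from each other and from all 4-cycles.*

*Proof.* If $\theta=9$, a triangle contains two adjacent 4-vertices. Either one has $s(x)\le19$, so (5) contradicts (G). This gives the first assertion, and we may assume $h\le6$. If a vertex lies in two triangles, then $\tau\ge5$ in (5), again contradicting (G).

Suppose that $v_1v_2v_3v_4$ is a 4-cycle and $v_1$ lies in a triangle. The cycle is chordless, so we may assume $e=v_1v_2\in F$. If $\theta=10$, then (5) contradicts (G), with $e$ first.

Let $\theta=12$. Put $e'=v_1v_4$ if this edge is in $F$. Otherwise put $e'=v_3v_4$, which is then in $F$. By (5), $\nu(e),\nu(e')\le1$. Uncolor the cycle and order $J$ as follows:

1. the edge $e$, then $e'$;
2. the other edges at $v_1$;
3. the other cycle edges;
4. the pendants at $v_2$ and $v_4$;
5. the pendants at $v_3$.

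Every $f\ne e$ sees at least $\nu(f)$ earlier edges, even if one pendant at $v_1$ and one at $v_3$ are not counted. For groups 1 and 2 this follows from (5). For groups 3 and 4 use (4) with $z=v_1$: a cycle edge has $c(f)\ge1$, and a pendant at $v_i$ also sees $v_iv_3$. For group 5 use (4) with $z=v_2$.

So we can color all of $J-e$ in reverse order. Since $e$ cannot then be colored, $|L(e)|=|J|-1$ and $\nu(e)=1$. Equality in (5) gives $d(v_1)=6$, $c(e)=1$ and $\tau(e)=3$. Hence $v_3$ is in no triangle, $v_1$ and $v_3$ have only two common neighbors, and each has at least two pendants.

Some pendants $f$ at $v_1$ and $f'$ at $v_3$ do not conflict. Otherwise their outer ends are completely joined, so a pendant $f$ at $v_1$ has $c(f)\ge2$, and an order beginning $f,e$ contradicts (G).

The sets $N[f]$ and $N[f']$ cover $J$, and both contain all edges of $F$ at $v_2$ and $v_4$. There are at least $\nu(f')$ such edges at $v_2$, and at least $2\ge\nu(f)$ at $v_4$. So (6) gives $|L(f)|+|L(f')|\ge|J|>|L(e)|$. Precolor $f,f'$ alike, or precolor one of them outside $L(e)$. Coloring the rest of $J$ in reverse order now succeeds, a contradiction. ∎

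## 4. Excluding $K_{2,3}$

**Lemma 9.** *No two vertices of $G$ have three common neighbors.*

*Proof.* Suppose otherwise. Choose $u,v$ whose common neighborhood $W$ has maximum size $n\ge3$, and subject to this with as few of $u,v$ heavy as possible. By Lemma 8, no vertex of $U=W\cup\{u,v\}$ lies in a triangle.

Uncolor $U$. Partition $J$ into the set $Z$ of the $2n$ edges inside $U$, the set $A$ of other edges at $u$ or $v$, and the set $B$ of other edges at $W$. Every edge of $Z$ sees all other edges of $J$, and every edge of $A$ sees all of $B$.

Put $a=\min(d(u),d(v))$ and $b=\min_{w\in W}d(w)$. Then $|Z|+|A|\ge2a$ and $|Z|+|B|\ge3b$. By (4),
$$\nu(e)\le b+1\quad(e\in A),\qquad \nu(e)\le a+\eta(w)-c(e)\quad(e\in B\text{ at }w\in W).$$

*A Hall violator.* Properly color as many edges of $B$ as possible from their lists, so that every color used is used at least twice. Delete the $\beta$ colors used from all lists, obtaining lists $L_1$. Do the same for $A$ with the lists $L_1$, using $\alpha$ colors and obtaining lists $L_2$.

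By Hall's theorem, there is a set $X$ of uncolored edges with $|\bigcup_{e\in X}L_2(e)|<|X|$. Write $X_A=X\cap A$, $X_B=X\cap B$, and
$$\zeta=|Z\setminus X|,\qquad\sigma_A=|A\setminus X|-\alpha,\qquad\sigma_B=|B\setminus X|-\beta.$$
Each color class has at least two edges, and at most one of them lies in a given clique. So a clique in $A$ has at most $\sigma_A$ edges outside $X$, and a clique in $B$ has at most $\sigma_B$. Also $\sigma_A=0$ implies $A\subseteq X$.

By maximality, nonconflicting edges of $X_B$ have disjoint $L_1$-lists. Moreover, each color deleted in the first stage from the list of $e\in X_B$ appears on a neighbor of $e$. The analogous statements hold for $X_A$ in the second stage. Hence (6) gives
$$|L_1(e)|\ge|Z|+|A|+|N[e]\cap X_B|-\nu(e)\qquad(e\in X_B),$$
$$|L_2(e)|\ge|Z|+|B|-\beta+|N[e]\cap X_A|-\nu(e)\qquad(e\in X_A).$$

*Three inequalities.* The set $X_A$ is a clique. Indeed, the closed neighborhoods of two nonconflicting members would cover $A$, so their $L_2$-lists would have union of size at least
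$$|X_A|+2(|Z|+|B|-\beta)-2(b+1)\ge|X_A|+|Z|+|B|-2\beta\ge|X|.$$
Applying the list bound to one member now gives
$$\zeta+\sigma_B\le b\qquad\text{if }X_A\ne\varnothing.\tag{7}$$

Let $I\ne\varnothing$ be a maximal set of pairwise nonconflicting edges of $X_B$. Put $o(I)=\sum_{e\in I}|N[e]\cap X_B|-|X_B|\ge0$. Since $\sum_{e\in I}|L_1(e)|-\alpha<|X|$,
$$\zeta+\sigma_A+o(I)+2a(|I|-1)<\sum_{e\in I}\nu(e).\tag{8}$$
As $\nu(e)\le a+1$ and $a\ge4$, this forces $|I|\le2$.

Call $wx\in B$ *private* if $w$ is the only neighbor of $x$ in $W$. Private edges at different vertices of $W$ conflict exactly when their other ends are adjacent. Let $\pi(w)$ count the nonprivate edges of $B$ at $w$, and put
$$j(w)=b-2-\pi(w)-\sigma_B.$$
Then $X$ has at least $j(w)$ private edges at $w$. For each $w'\in W-w$, it also has at least $j(w)$ edges $w'x'\in B$ with $x'\notin N(w)$.

For $y\in\{u,v\}$ we have $c(yw)\ge n-1+\pi(w)$, so $\nu(yw)\le b+\eta(y)-n+1-\pi(w)$ by (4). If $yw\in X$, then (6) gives $\zeta+\sigma_A+\sigma_B<\nu(yw)$. Therefore
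$$j(w)\ge n-2-\eta(y)+\zeta+\sigma_A\qquad(yw\in X\cap Z).\tag{9}$$
Let $W_X$ be the set of $w\in W$ with $uw\in X$ or $vw\in X$.

**Case 1: $X_B$ is a clique, possibly empty.** We use the following observation.

(∗) For distinct $w,w'\in W$, the set $X_B$ cannot contain both $n$ edges $wx$ with $x\notin N(w')$ and two edges $w'x'$ with $x'\notin N(w)$.

Otherwise the two vertices $x'$ would have $n+1$ common neighbors. In particular, $j(w)\le n-1$ for all $w$.

Suppose that $W_X=\varnothing$, so $\zeta=2n$. If $X_A=\varnothing$, then $\sigma_A\ge a-n$, contradicting (8) with $|I|=1$. If $X_A\ne\varnothing$, then by (7) each $w\in W$ meets at least $2n-2$ edges of $X_B$. At most $n-2$ of these end in a given $N(w')$ with $w'\ne w$, contradicting (∗). So $W_X\ne\varnothing$.

We claim that $j(w)\ge1+2(n-|W_X|)$ for $w\in W_X$. This follows from (9) unless $n=3$, $\sigma_A=0$, both $uw,vw$ lie in $X$, and both $u,v$ are heavy. In that case $A$ is a clique. So $N(u)\setminus W$ and $N(v)\setminus W$ are completely joined, and each has size at least two. Two vertices of $N(u)\setminus W$ then have three common neighbors and are not heavy. This contradicts the choice of $u,v$ and proves the claim.

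As $j(w)\le n-1$, the claim gives $|W_X|\ge n/2+1$, so $|W_X|\ge3$. It also gives a private edge in $X$ at every vertex of $W_X$. The other ends of three such edges form a triangle. By Lemma 8, $\theta$ is even, so no vertex is heavy. For $w$ one of these three vertices, $\tau(uw),\tau(vw)\ge2$. This improves (9) by two and gives $j(w)\ge n$, a contradiction.

**Case 2: $X_B$ is not a clique.** Every nonconflicting pair $\{e,e'\}\subseteq X_B$ is a maximal set $I$ as above. By (8), some vertex of $W$ is heavy, and
$$\zeta+\sigma_A+|N[e]\cap N[e']\cap X_B|+c(e)+c(e')\le1.\tag{10}$$
So $\theta$ is odd, $G$ is triangle-free, $d(u),d(v)\le(\theta-1)/2$, and $W_X=W$.

We claim that $j(w)\ge2$ for every $w$. This follows from (9) unless $n=3$ and $\zeta=\sigma_A=0$. Then $A$ is a clique, so some $x\in N(u)\setminus W$ is adjacent to some $x'\in N(v)\setminus W$. By symmetry, $d(x)\le(\theta-1)/2<\theta-d(u)$. So (2) is strict at $u$, which improves (9) by one and proves the claim.

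Choose two private edges of $X$ at each of three vertices of $W$. Call these three pairs *groups*.

Suppose that an edge $e$ of one group sees both edges $f,f'$ of another. Then $c(f),c(f')\ge1$. The other edge $e'$ of the first group has the common neighbor $e$ with each of $f,f'$, so it sees both by (10). Hence $c(e),c(f)\ge2$. By (10), $e$ and $f$ see both edges of the third group. This gives a triangle in $G$, a contradiction.

So the conflicts between any two groups form a matching. Label the groups $\{e_1,e_2\}$, $\{f_1,f_2\}$, $\{g_1,g_2\}$ so that $e_1$ sees neither $f_1$ nor $g_1$. No three edges of $X_B$ are pairwise nonconflicting, so $f_1$ sees $g_1$. Then $f_1,g_2$ do not conflict, and neither do $f_2,g_1$. Hence $e_1$ sees both $f_2$ and $g_2$. Now $e_2$ sees neither of them, and they do not see each other because $G$ is triangle-free. This contradicts $|I|\le2$. ∎

## 5. Excluding 4-cycles and 5-cycles

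We use the following *pairing procedure*. Split $J$ into nonconflicting pairs $\Pi_1,\dots,\Pi_n$ and *singles*. For $i=1,\dots,n$, give both members of $\Pi_i$ a color common to their lists and not used at an earlier step, if one exists.

Suppose that $\ell$ pairs get colored. The remaining elements cannot receive distinct unused colors from their lists. By Hall's theorem, there is a nonempty set $X$ of uncolored elements with $|T|<|X|+\ell$, where $T$ consists of the $\ell$ used colors and all colors in the lists of $X$.

**(A)** Suppose that $X$ contains a pair, and let $\Pi_i=\{e,f\}$ be the last one it contains. Let $\ell_0$ pairs be colored before step $i$, and let $\bar q$ singles lie outside $X$. Then
$$|L(e)|+|L(f)|\le|T|+\ell_0<|J|-(n-i)-\bar q.$$
Indeed, $|L(e)\cap L(f)|\le\ell_0$, and $X$ omits at least $2\ell_0+(n-i)+(\ell-\ell_0)+\bar q$ elements.

**(B)** If $X$ contains no pair and contains $q$ singles, then $|T|<|X|+\ell\le n+q$.

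**Lemma 10.** *$G$ has no 4-cycle.*

*Proof.* Uncolor a 4-cycle $v_1v_2v_3v_4$. By Lemmas 8 and 9, it is chordless, all edges meeting it lie in $F$, and its pendants have distinct outer ends. Let $P_i$ be the set of pendants at $v_i$, and put $p_i=|P_i|\ge2$. We may assume that $v_2,v_4$ are not heavy, $p_1\le p_3$ and $p_2\le p_4$. By (4) and (6), the list sizes are at least as follows.

| Edge in | List size at least |
|---|---|
| $P_i$, $i=1,3$ | $p_i+p_4+2-\eta(v_i)$ |
| $P_i$, $i=2,4$ | $p_i+p_3+2$ |
| the cycle | $\lvert J\rvert-p_1-1$ |

If nonempty sets $S\subseteq P_1$ and $S'\subseteq P_3$ conflict completely, then $|S|+|S'|\le3$ by Lemma 9. By Hall's theorem there are therefore $p_1$ disjoint nonconflicting pairs between $P_1$ and $P_3$, unless $p_1=p_3=2$ and one pendant sees both opposite pendants. In that case call this side *exceptional*; it still has one nonconflicting pair. The same holds for $P_2,P_4$.

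Run the procedure on these pairs, taking those between $P_1$ and $P_3$ first. Let $\xi$ be the number of exceptional sides, so $n=p_1+p_2-\xi$.

*Suppose that $X$ contains no pair.* Cycle edges have $\nu\le n$. This follows from $\nu\le p_1+1$ if $\xi\le1$. If $\xi=2$, it follows from (4) and $s(v_i)\le2\theta\le\kappa+3$. So their lists have size at least $|J|-n\ge n+q$, and by (B) none lies in $X$.

Hence $n+q\le p_3+p_4+\xi$. Every single pendant has a list at least this large, because $\xi\le2-\eta(v_3)$. So (B) forces $q=0$. But all lists have size at least $n$, contradicting (B).

*Suppose that $X$ contains a pair.* The list sizes of a pair between $P_2,P_4$ sum to at least $|J|$. For a pair between $P_1,P_3$ they sum to at least $|J|-\eta(v_1)-\eta(v_3)$. By (A), both $v_1,v_3$ are heavy, the side $P_2,P_4$ is exceptional, and $X$ contains every single.

If $\theta\ge11$, then $d(v_4)=4$ makes (2) strict at $v_1$ and $v_3$ for $z=v_2$. All sums are then at least $|J|$, contradicting (A). So $\theta=9$ and $|J|=14$, and (A) gives $|T|\le12$.

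By symmetry, some pendant $v_2x$ has $x$ adjacent to both outer ends of $P_4$. It is a single, so it lies in $X$, as do the four cycle edges. Let $S_i$ be the set of colors on the edges outside $J$ at the outer ends of $P_i$. The list of $v_iv_{i+1}$ is the complement of $S_i\cup S_{i+1}$. So every color outside $T$ lies in $S_1\cap S_3$ or in $S_2\cap S_4$. There are at least 15 such colors and $|S_1|\le9$, so $|S_2\cap S_4|\ge6$.

The colors missing from $L(v_2x)$ lie in $S_2\cup S_4$ or appear at the remaining $d(x)-3$ neighbors of $x$. Their number is at most $7+8-6+4=13$ if $d(x)=4$, and at most $8+6-6+6=14$ if $d(x)=5$. Thus $|L(v_2x)|\ge13>|T|$, a contradiction. ∎

**Lemma 11.** *If $\theta=9$, then $G$ has no 5-cycle.*

*Proof.* We know that $G$ has girth at least 5 and all degrees are 4 or 5. Uncolor a 5-cycle $v_1\dots v_5$, labeled so that $v_2,v_4,v_5$ have degree 4. Let $P_i$ be the set of pendants at $v_i$.

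At most 8 colored edges meet the outer ends of $P_i$ if $d(v_i)=4$, and at most 9 if $d(v_i)=5$. A pendant sees at most 12 further colored edges. So cycle edges have lists of size at least 10, pendants at 4-vertices at least 7, and pendants at 5-vertices at least 6. By (6) and $\nu\le5$, a pendant at a 5-vertex that is involved in a conflict between $P_1$ and $P_3$ has a list of size at least 7.

If $v_1$ or $v_3$ has degree 4, add to its pendants a dummy element with a 6-element list and no conflicts. Now $|P_1|=|P_3|=3$ and $|J|=17$. By the girth condition, no member of $P_i$ sees $v_{i+2}v_{i+3}$, and the conflicts between $P_i$ and $P_{i+2}$ form a matching.

Take a maximal family of disjoint nonconflicting pairs between $P_1$ and $P_3$ that can be given distinct colors, each common to both lists of its pair. Let $\mu$ be its size. Use these pairs, with these colors, for the first $\mu$ steps. Complete them to seven disjoint nonconflicting pairs of the following types.

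| | $\Pi_1,\Pi_2$ | $\Pi_3$ | $\Pi_4$ | $\Pi_5$ | $\Pi_6$ | $\Pi_7$ |
|---|---|---|---|---|---|---|
| $\mu\le2$ | $P_1,P_3$ | $P_1,P_4$ | $P_2,P_5$ | $P_2,P_5$ | $P_3,v_5v_1$ | $P_4,v_1v_2$ |
| $\mu=3$ | $P_1,P_3$ | $P_1,P_3$ | $P_2,P_4$ | $P_2,P_5$ | $P_5,v_2v_3$ | $P_4,v_1v_2$ |

The singles are three cycle edges, including $v_4v_5$. Write $\Pi_5=\{e,f\}$ with $e\in P_2$.

Run the procedure with one modification. Suppose that at step 5 the edge $e$ has no unused color in common with $f$, but has one in common with $v_4v_5$. Then replace $\Pi_5$ by $\{e,v_4v_5\}$, color it, and make $f$ a single. The color used is not in $L(f)$.

*Suppose that $X$ contains a pair*, the last being $\Pi_i$. By (A), its list sizes sum to less than $10+i-\bar q$. For uncolored pairs these sums are at least $12,12,13,14,14,16,17$, respectively. So $i=5$ and $\bar q=0$, whence $v_4v_5\in X$. No replacement took place, so $|L(e)\cap L(v_4v_5)|\le\ell_0$. Then $7+10\le|T|+\ell_0<15$, a contradiction.

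*Suppose that $X$ contains no pair.* By (B), $|T|<7+q\le10$, so $X$ has no cycle edge. If $f$ is a single in $X$, then $q=1$, while $T$ contains $L(f)$ and the color of step 5. This gives $|T|\ge8$, which is impossible.

Hence $q=0$, $|T|=6$ and $|X|+\ell=7$. So $X\subseteq P_1\cup P_3$, every member of $X$ has list $T$, and $X$ meets every uncolored pair. In particular $\mu\le2$.

Take $x\in X$. If $x\in P_1$, let $y$ be the member of $P_3$ in $\Pi_6$. If $x\in P_3$, let $y$ be the member of $P_1$ in $\Pi_3$. Either $y\in X$, or $y$ received a color of $T$ after step $\mu$. In both cases $L(x)\cap L(y)$ contains a color other than the first $\mu$ colors. Also $x$ and $y$ do not conflict, since $|L(x)|=6$. This contradicts the maximality of the family. ∎

## 6. Proof of Theorems 1 and 2

**The case $\theta=9$.** By Lemmas 8, 10 and 11, $G$ has girth at least 6. Theorem 3 colors it with 26 colors, a contradiction. This proves Theorem 1.

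In the remaining cases $G$ has no 4-cycle, and $\Delta(G)\le\theta-4$ by Lemma 7. By (4), $H$ has maximum degree at most $k+h-1$.

**The cases $\theta=11$ and $\theta\ge13$.** Here $G$ has girth at least 5. Write $k$ as a sum of $p=\lfloor k/5\rfloor$ integers, each at least 5. In Proposition 6 we have $t=p-h+1$. For $\theta=11$ this is 3. For $\theta\ge13$ we have $k\ge5\theta$, so $t>\theta/2$. In both cases $5t\ge\theta-1$ and $3t\ge\theta-4$. So $\chi(H)\le k$, a contradiction.

**The cases $\theta=10,12$.** We first show that every clique $Q\subseteq F$ has at most $\theta$ edges. If $Q$ is a matching, fix one of its edges. Every other edge contains one of the at most $\theta-2$ outside neighbors of its ends, so $|Q|\le\theta-1$.

Otherwise use Lemma 4, recalling that triangles are vertex-disjoint. There are two possibilities for the near edges.

- Some base carries two near edges. Then the near edges and the edges at $x$ lie in one double star or all meet one triangle. They number at most $\max(\theta-1,\,3\theta/2-6)\le\theta$.
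- All bases are distinct. Then there are at most four near edges, because $N(x)$ spans at most one edge and $G$ has no $K_4$. Together with the edges at $x$, they number at most $\theta$.

This suffices if there is no far edge. If there is one, then every vertex meets at most two edges of $Q$, so there are at most four near edges. There are at most two far edges, since each $a_i$ lies in at most one triangle. Then $|Q|\le8$.

Following Lovász [5], choose $F_1\subseteq F$ maximizing $(\theta+\frac12)|F_1|-|E(H[F_1])|$. Every member of $F_1$ has at most $\theta$ neighbors in $F_1$, and every other member of $F$ has at least $\theta+1$. By Brooks' theorem, $F_1$ can be colored with $\theta$ colors. Remove it. If $\theta=12$, repeat this step once on the remainder, with new colors. By (4) and (5), the remaining graph satisfies the following bounds.

| $\theta$ | Colors left | Maximum degree | Degree of an edge meeting a triangle |
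|---|---|---|---|
| 10 | 26 | at most 29 | at most 25 |
| 12 | 31 | at most 34 | at most 30 |

So the remaining edges that meet a triangle can be colored after the others. The others lie in the subgraph of $G$ induced by the vertices in no triangle, which has girth at least 5.

Apply Proposition 6 with $r=5$ and $\Delta=\theta-4$. For $\theta=10$ take $(r_i)=(5,5,5,5,6)$, so $t=2$. For $\theta=12$ take $(r_i)=(5,5,5,5,5,6)$, so $t=3$. In both cases $5t\ge\theta-1$ and $3t\ge\theta-4$. Hence $\chi(H)\le k$, a contradiction. This proves Theorem 2. ∎
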